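\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ov}{\overline}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Souslin Trees and Paracompactness of\\ Locally Compact Normal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, direct proof of Tall's characterization of paracompact, countably tight, locally compact normal spaces in a model of form PFA$(S)[S]$, showing along the way that any Souslin tree forces locally compact normal spaces to be $\aleph_1$-collectionwise Hausdorff.
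\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54A35, 54D15, 54D20, 54D45; Secondary 03E35, 03E57.}
\footnotetext{Key words and phrases: PFA$(S)[S]$, Souslin tree, locally compact, normal, paracompact, collectionwise Hausdorff, perfect pre-image of $\omega_1$, Dowker space.}}

\section{Introduction}

Our models are obtained by forcing with a Souslin tree over a model of a forcing axiom. A Souslin tree $S\subseteq\omega^{<\omega_1}$, closed under initial segments, is \emph{coherent} if any two of its nodes differ at only finitely many places of their common domain. Such trees exist under $\diamondsuit$ \cite{L}. The axioms $\MA(S)$ and PFA$(S)$ are $\MA$ and PFA for those posets which keep $S$ Souslin. The axiom PFA$^+(S)$ adds to PFA$(S)$ that the filter can be chosen to interpret a given name for a stationary subset of $\omega_1$ as a stationary set. The usual iteration for PFA$(S)$, from a supercompact cardinal, yields PFA$^+(S)$; see \cite{Mi,LT2}. As is customary, ``PFA$(S)[S]$ implies $\varphi$'' means that the coherent tree $S$ forces $\varphi$ over every model of PFA$(S)$, and likewise for the other axioms.

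The main result of Tall's paper \cite{T2} characterizes paracompactness of countably tight, locally compact normal spaces in a model of form PFA$(S)[S]$. Its proof rests on four principles:

\begin{description}
\item[$\aleph_1$-CWH] (locally compact normal spaces are $\aleph_1$-collectionwise Hausdorff). The argument for this in \cite{T1} was flawed. Dow and Tall \cite{DT1} repaired it under Martin's Maximum for $S$-preserving posets, using saturation of the non-stationary ideal and a strong Chang conjecture.
\item[Balogh's $\Sigma$] (stated in Section 6). This is obtained in \cite{FTT} by proper forcing, together with Todorcevic's theorem that PFA$(S)[S]$ makes compact countably tight spaces sequential.
\item[PID] (P-ideal Dichotomy), applied through a theorem of Eisworth and Nyikos \cite{EN}.
\item[Axiom R] (see \cite{LT2}), applied through Balogh's reflection theorems \cite{B3}.
\end{description}

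We prove the characterization without quoting any of these. It turns out that $\aleph_1$-CWH needs no forcing axiom at all. The only case of $\Sigma$ that is needed comes from a ccc poset of finite conditions. Reflection comes from one countably closed poset, and PID is not needed. Apart from textbook material and the consistency of PFA$^+(S)$, the proof quotes just two classical ZFC theorems:
\begin{itemize}
\item A compact space which is not countably tight has a free sequence of length $\omega_1$ (Arhangel'ski\u{\i} \cite{A}).
\item Finite powers of a compact countably tight space are countably tight (Malykhin \cite{Ma}).
\end{itemize}

In Section 2 we derive the characterization from three statements, which we prove in Sections 3, 4 and 5. Section 6, on which nothing else depends, recovers the applications to Dowker spaces in \cite{T2}.

\section{Characterizing paracompactness}

Spaces are Hausdorff, and $X^*=X\cup\{\infty\}$ is the one-point compactification of a locally compact $X$. A \emph{perfect pre-image of $\omega_1$} is a space with a continuous closed map onto $\omega_1$ whose fibres are compact.

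Balogh \cite{B1,B3} recognized that excluding such subspaces leads to paracompactness theorems, provided one has some collectionwise Hausdorffness. Larson and Tall \cite{LT1,LT2} used the Souslin tree to extract the latter from normality. The following gives \cite[Theorem 2.6]{T2}, the result announced in the abstract of that paper.

\begin{thm}\label{main}
PFA$^+(S)[S]$ implies that the following are equivalent for a locally compact normal space $X$:
\begin{itemize}
\item[i)] $X$ is paracompact and countably tight;
\item[ii)] every separable closed subspace of $X$ is Lindel\"of, and $X$ includes no perfect pre-image of $\omega_1$.
\end{itemize}
In particular, the equivalence holds in a model of form PFA$(S)[S]$.
\end{thm}

That i) implies ii) is routine. Separable paracompact spaces are Lindel\"of. In a perfect pre-image $P$ of $\omega_1$, every countable set lies in a compact subset of $P$. So if $X$ is countably tight and $P\subseteq X$, then $P$ is closed. Being countably compact but not compact, $P$ is not paracompact, and hence neither is $X$.

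For the converse we first reformulate ii). The next lemma is known \cite{B1,LT2}; we include a proof.

\begin{lem}\label{tight}
If a locally compact space $X$ includes no perfect pre-image of $\omega_1$, then $X^*$ is countably tight.
\end{lem}

\begin{proof}
Otherwise $X^*$ has a free sequence $\langle y_\alpha:\alpha<\omega_1\rangle$, that is, one in which each initial segment and the remaining tail have disjoint closures. Let $K$ be its closure. The sets $K_\alpha=\ov{\{y_\beta:\beta\le\alpha\}}$ are clopen in $K$. Send $y\in K$ to the least $\alpha$ with $y\in K_\alpha$, or to $\omega_1$ if there is none. This defines a continuous, hence perfect, map $\pi:K\to\omega_1+1$ with $\pi(y_\alpha)=\alpha$. For large $\gamma$, the pre-image of the open interval $(\gamma,\omega_1)$ omits $\infty$, and so is a perfect pre-image of $\omega_1$ in $X$.
\end{proof}

\begin{defn}
A space $X$ is \textbf{tame} if it is locally compact, $X^*$ is countably tight, and countable subsets of $X$ have Lindel\"of (equivalently, $\sigma$-compact) closures.
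\end{defn}

It remains to show that tame normal spaces are paracompact. Here are the three statements we need. A sequence of sets is \emph{continuous} if it takes unions at limit stages.

\begin{thm}\label{cwh}
After forcing with any Souslin tree, every closed discrete set of size $\aleph_1$ in a locally compact normal space has a discrete open expansion.
\end{thm}

\begin{thm}\label{sigma}
$\MA(S)[S]$ implies that if $X$ is tame, $Y\subseteq X$ has size $\aleph_1$, and $Y$ meets each compact subset of $X$ in a countable set, then $Y$ is the union of countably many closed discrete subsets of $X$.
\end{thm}

\begin{thm}\label{refl}
PFA$^+(S)[S]$ implies that if $X$ is an uncountable set, $\mc T\subseteq[X]^{\le\omega}$ is stationary, and $F:[X]^{\le\omega}\to[X]^{\le\omega}$, then there is a continuous increasing sequence $\langle a_\alpha:\alpha<\omega_1\rangle$ in $[X]^{\le\omega}$ such that $F(a_\alpha)\subseteq a_{\alpha+1}$ for all $\alpha$, and $\{\alpha:a_\alpha\in\mc T\}$ is stationary.
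\end{thm}

The first two are combined by pressing down, as in \cite[Theorem 2.12]{T2}.

\begin{lem}\label{press}
Assume $\MA(S)[S]$. Let $X$ be tame and normal. Let $\langle X_\alpha:\alpha<\omega_1\rangle$ be a continuous increasing sequence of open sets, each included in a $\sigma$-compact set, and let $Z\subseteq\bigcup_\alpha X_\alpha$ be closed in $X$. Then $E=\{\alpha:Z\cap\ov{X_\alpha}\not\subseteq X_\alpha\}$ is non-stationary.
\end{lem}

\begin{proof}
Suppose not, and pick $x_\alpha\in Z\cap\ov{X_\alpha}\setminus X_\alpha$ for $\alpha\in E$. Intersecting $E$ with a club, we may assume that it consists of limit ordinals and that $x_\alpha\in X_\beta$ for $\alpha<\beta$ in $E$. The $x_\alpha$ are then distinct. If $K$ is compact, then $K\cap Z$ lies in some $X_\beta$, so $x_\alpha\in K$ only if $\alpha<\beta$.

By Theorem \ref{sigma}, there is a stationary $E'\subseteq E$ with $\{x_\alpha:\alpha\in E'\}$ closed discrete. By Theorem \ref{cwh}, this set has a discrete open expansion $\{V_\alpha:\alpha\in E'\}$. Each $V_\alpha$ meets $X_\alpha$, and so meets $X_\beta$ for some $\beta<\alpha$. By pressing down, a single $X_\beta$ meets uncountably many $V_\alpha$. But a $\sigma$-compact set meets only countably many members of a discrete family.
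\end{proof}

To apply reflection we use a standard ZFC decomposition. Given a locally compact $X$, fix for each point $x$ an open neighbourhood $U_x$ with compact closure, and put $U(a)=\bigcup_{x\in a}U_x$ for $a\subseteq X$.

\begin{lem}\label{club}
If $X$ is locally compact and countably tight, and $U(a)$ is closed for all $a$ in a club $\mc C\subseteq[X]^{\le\omega}$, then $X$ is paracompact.
\end{lem}

\begin{proof}
By recursion on $|u|$, choose $a_u\in\mc C$ for finite $u\subseteq X$ so that $u\subseteq a_u$, and $a_v\subseteq a_u$ whenever $v\subseteq u$. For $A\subseteq X$ let $W(A)=\bigcup\{U(a_u):u\in[A]^{<\omega}\}$. If $A$ is countable, then $W(A)=U(a)$ for some $a\in\mc C$, so $W(A)$ is clopen and $\sigma$-compact. By countable tightness, $W(A)$ is clopen for every $A$.

We show by induction on $|A|$ that $W(A)$ is a disjoint union of clopen $\sigma$-compact sets. If $A$ is uncountable, write it as the union of a continuous increasing sequence of smaller sets $A_\xi$. Then $W(A)$ is partitioned by the clopen sets $W(A_0)$ and $W(A_{\xi+1})\setminus W(A_\xi)$, and these inherit the required partitions from $W(A_0)$ and $W(A_{\xi+1})$. Thus $X=W(X)$ is a topological sum of $\sigma$-compact regular spaces.
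\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $X$ is tame and normal but not paracompact. By Lemma \ref{club}, $\mc T=\{a\in[X]^{\le\omega}:U(a)\text{ is not closed}\}$ is stationary. For countable $a\subseteq X$, the set $\ov a$ is Lindel\"of, so we can choose a countable $F(a)\subseteq X$ with $\ov a\subseteq U(F(a))$. If $a\in\mc T$, put a point of $\ov{U(a)}\setminus U(a)$ into $F(a)$ as well.

Take $\langle a_\alpha:\alpha<\omega_1\rangle$ from Theorem \ref{refl}. Let $X_\alpha=U(a_\alpha)$, and let $Z$ be the closure of $\bigcup_\alpha a_\alpha$. By countable tightness, $Z=\bigcup_\alpha\ov{a_\alpha}\subseteq\bigcup_\alpha X_{\alpha+1}$. Whenever $a_\alpha\in\mc T$, the subset $a_{\alpha+1}$ of $Z$ contains a point of $\ov{X_\alpha}\setminus X_\alpha$. This happens stationarily often, contradicting Lemma \ref{press}.
\end{proof}

For small spaces, reflection is unnecessary, and so are large cardinals.

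\begin{cor}\label{small}
$\MA(S)[S]$ implies that tame normal spaces of Lindel\"of number $\le\aleph_1$ are paracompact.
\end{cor}

\begin{proof}
Cover $X$ by $\aleph_1$ open sets with compact closures, and let $X_\alpha$ be the union of the first $\alpha$ of them. By Lemma \ref{press} with $Z=X$, the set $X_\alpha$ is closed for all $\alpha$ in a club containing $0$. Differences of consecutive such sets partition $X$ into clopen $\sigma$-compact pieces.
\end{proof}

\section{Applications of the generic branch}

In our Souslin trees, every node has incompatible extensions, and has extensions to all higher levels. Recall that such a tree is ccc and adds no countable sequences of ground model elements. Every club in $\omega_1$ of the extension includes one from the ground model $V$. Every dense open subset of the tree includes a level; in particular, every cofinal branch is generic over $V$.

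Larson and Tall \cite{LT1} obtained $\aleph_1$-collectionwise Hausdorffness for first countable normal spaces by letting the generic branch split a closed discrete set in two. We let it choose natural numbers instead, and use the fact that continuous functions are bounded on compact sets. Countable partitions are familiar from work on countably paracompact spaces, e.g.\ \cite{B2}. The next lemma is a weak diamond principle of the kind that Moore, Hru\v{s}\'ak and D\v{z}amonja \cite{MHD} derive from forcing with a Souslin tree.

\begin{lem}\label{guess}
After forcing with a Souslin tree, the following holds. If $E\subseteq\omega_1$ is stationary and $L_\alpha\subseteq\alpha$ for $\alpha\in E$, there is a $c:E\to\omega$ such that for every $h:\omega_1\to\omega$ which is bounded on each $L_\alpha$, stationarily many $\alpha\in E$ satisfy $h(\xi)<c(\alpha)$ for all $\xi\in L_\alpha$.
\end{lem}

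\begin{proof}
Put $L_\alpha=\emptyset$ for $\alpha\notin E$, and fix names $\dot E$ and $\dot L_\alpha$. In $V$, choose $\delta(\alpha)\ge\alpha$ so that each node on level $\delta(\alpha)$ decides $\dot L_\alpha$ and whether $\alpha\in\dot E$. For each node $s$ fix pairwise incompatible extensions $s^n$, $n<\omega$. In the extension, let $s$ be the node of the generic branch on level $\delta(\alpha)$. Put $c(\alpha)=n$ if $s^n$ is on the branch, and $c(\alpha)=0$ if there is no such $n$.

Let $r$ force that $\dot E$ is stationary and that $\dot h$ is as in the statement, and let $C\in V$ be a club. Shrinking $C$, we may assume that each $\alpha\in C$ exceeds the height of $r$ and that the nodes above $r$ on level $\alpha$ decide $\dot h\res\alpha$. As $r$ forces $\dot E\cap C\neq\emptyset$, there are $\alpha\in C$ and an extension $s$ of $r$ on level $\delta(\alpha)$ which forces $\alpha\in\dot E$. Now $s$ decides both $\dot L_\alpha$ and $\dot h\res\alpha$. So for some $n$ it forces $\dot h<n$ on $\dot L_\alpha$. Then $s^n$ forces that $\alpha\in C\cap\dot E$ is as required. The lemma follows by density.
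\end{proof}

\begin{proof}[Proof of Theorem \ref{cwh}]
Let $D$ be closed discrete of size $\aleph_1$ in the locally compact normal space $X$. It suffices to find a disjoint open expansion of $D$, since normality shrinks this to a discrete one.

\emph{We may assume that $X$ has weight $\le\aleph_1$.} This reduction is essentially \cite[Lemma 4.2]{DT1}, and descends from Watson \cite{W}. For $d\in D$ take a continuous $\varphi_d:X\to[0,1]$ with compact support, equal to $1$ at $d$ and to $0$ on the rest of $D$. By normality, $D$ has a closed neighbourhood $Z\subseteq\bigcup_d\{x:\varphi_d(x)>0\}$. The $\varphi_d$ define a continuous map $\pi$ from $Z$ into the locally compact space $R=[0,1]^D\setminus\{0\}$. A compact subset of $R$ is covered by finitely many sets $\{y:y(d)>0\}$, so its pre-image is compact. Hence $\pi$ is a closed map. It follows that $\pi[Z]$ is locally compact, normal and of weight $\le\aleph_1$, and that $\pi$ maps $D$ one-to-one onto a closed discrete set. A disjoint open expansion of $\pi[D]$, pulled back and intersected with the interior of $Z$, gives one for $D$.

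So let $\{B_\xi:\xi<\omega_1\}$ be a base for $X$ of non-empty open sets with compact closures. Put
\[
X_\alpha=\bigcup_{\xi<\alpha}B_\xi,\qquad E=\{\alpha:D\cap\ov{X_\alpha}\not\subseteq X_\alpha\}.
\]
Suppose first that $E$ misses a club $C$; we may take $0\in C$. The open sets $X_\beta\setminus\ov{X_\alpha}$, for consecutive $\alpha<\beta$ in $C$, are disjoint and cover $D$. Each contains only countably many points of $D$, and these can be separated by regularity. So we are done in this case.

Suppose instead that $E$ is stationary. Pick $d_\alpha\in D\cap\ov{X_\alpha}\setminus X_\alpha$ for $\alpha\in E$. Intersecting $E$ with a club, we may assume these points are distinct. Let $N_\alpha$ be a compact neighbourhood of $d_\alpha$, and let
\[
L_\alpha=\{\xi<\alpha:B_\xi\cap N_\alpha\ne\emptyset\}.
\]
Take $c$ from Lemma \ref{guess}. By Tietze's theorem there is a continuous $f:X\to[0,\infty)$ with $f(d_\alpha)=c(\alpha)$ for all $\alpha\in E$.

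Call $\xi$ \emph{good} if $f[B_\xi]$ has diameter less than $1$. Let $h(\xi)=\lceil\sup f[B_\xi]\rceil$ if $\xi$ is good, and $h(\xi)=0$ otherwise. On $L_\alpha$ we have $h\le\max f[N_\alpha]+2$, so the lemma applies to $h$. Each compact set $\ov{B_\eta}$ is covered by finitely many $B_\xi$ with $\xi$ good. Hence for club many $\alpha$,
\[
X_\alpha=\bigcup\{B_\xi:\xi<\alpha\text{ is good}\}.
\]
Choose such an $\alpha\in E$ with $h<c(\alpha)$ on $L_\alpha$. Every point of $N_\alpha\cap X_\alpha$ lies in some $B_\xi$ with $\xi\in L_\alpha$ good. Thus $f\le c(\alpha)-1$ on $N_\alpha\cap X_\alpha$. But $d_\alpha$ is in the closure of this set and $f(d_\alpha)=c(\alpha)$, a contradiction.
\end{proof}

\section{Applications of $\MA(S)$}

Balogh \cite{B1} proved $\Sigma$ from $\MA$ with a poset of finite approximations. We use a poset of the same kind to colour the nodes of $S$, and, following Larson and Todorcevic \cite{LTo}, show that its product with $S$ is ccc. As in \cite{FTT,DT2}, coherence lets us consider several interpretations of one name at once. What keeps the argument short is that tameness supplies a \emph{countable} witness to compatibility, and such a witness lies in the ground model.

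\begin{lem}\label{seq}
Let $X$ be tame and $n<\omega$. Let $Q_i$, $i<\omega_1$, be subsets of $X$ of size $\le n$ such that each compact set meets $Q_i$ for only countably many $i$. Then there are $i_k$, $k<\omega$, such that each compact set meets $Q_{i_k}$ for only finitely many $k$.
\end{lem}

\begin{proof}
List $Q_i$ as a point $z_i\in(X^*)^n$, padding with $\infty$. Then $(\infty,\dots,\infty)$ is in the closure of $\{z_i:i<\omega_1\}$. Since $(X^*)^n$ is countably tight, there is a countable $I\subseteq\omega_1$ such that every compact subset of $X$ misses $Q_i$ for some $i\in I$. The closure $T$ of $\bigcup_{i\in I}Q_i$ in $X$ is locally compact and $\sigma$-compact. So it has compact subsets $K_0\subseteq K_1\subseteq\cdots$ such that every compact subset of $T$ lies in one of them. Choose $i_k\in I$ with $Q_{i_k}\cap K_k=\emptyset$. If $K\subseteq X$ is compact, then for large $k$ we have $K\cap T\subseteq K_k$, and so $K\cap Q_{i_k}=\emptyset$.
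\end{proof}

\begin{proof}[Proof of Theorem \ref{sigma}]
Write $g:\omega_1\to\omega$ for the generic branch, and enumerate $Y$ without repetition as $\{x_\alpha:\alpha<\omega_1\}$. By tameness, $\ov Y=\bigcup_\beta\ov{\{x_\alpha:\alpha<\beta\}}$ is covered by the interiors of compact sets $K_\xi$, $\xi<\omega_1$. Fix names $\dot X$, $\dot x_\alpha$, $\dot K_\xi$. We may assume that every node forces them to have all these properties, by letting $\dot X$ name a discrete space of size $\aleph_1$ wherever they would fail.

Work in $V$. Whenever a node $t$ forces $\{\alpha:\dot x_\alpha\in\dot K_\xi\}=a$ for some $a\subseteq\hgt(t)$, form the countable chain
\[
c(t,\xi)=\{t\res\alpha:\alpha\in a\}.
\]
Extending $t$ does not change this chain. Let $\mc C$ be the family of all these chains; it has size $\le\aleph_1$. \emph{It suffices to find an $f:S\to\omega$ which is finite-to-one on each member of $\mc C$.} Indeed, for each $\xi$ the chain $c(t,\xi)$ is defined for some node $t$ of $g$. So $Y_n=\{x_\alpha:f(g\res\alpha)=n\}$ meets each $K_\xi$ in a finite set, and is therefore closed discrete.

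Let $P$ consist of the pairs $(p,F)$, where $p$ is a finite partial function from $S$ to $\omega$ and $F\subseteq\mc C$ is finite. Say $(p',F')$ extends $(p,F)$ if $p'\supseteq p$, $F'\supseteq F$, and
\[
p'(s)\notin\ran p\quad\text{for all }s\in(\dom p'\setminus\dom p)\cap\textstyle\bigcup F.
\]
It is dense to put a given node into $\dom p$ (give it a new value), and to put a given chain into $F$. A filter meeting these $\aleph_1$ dense sets yields the desired $f$. For if $(p,F)$ is in the filter, $c\in F$ and $n\in\ran p$, then $c\cap f^{-1}(n)\subseteq\dom p$.

To apply $\MA(S)$ we show that $P$ is ccc in $V[g]$, for any generic $g$. Then $S\times P$ is ccc in $V$, so $P$ is ccc and keeps $S$ Souslin.

In $V[g]$, let $(p_i,F_i)$, $i<\omega_1$, be conditions. Thinning out, we may assume that the domains form a $\Delta$-system on whose root the $p_i$ agree, that the non-root parts $q_i$ have the same size, and that the $F_i$ have the same size $m$. Since the $q_j$ are disjoint and each $\bigcup F_i$ is countable, we may also assume $q_j\cap\bigcup F_i=\emptyset$ for $i<j$. It is enough to find $i<j$ with $q_i\cap\bigcup F_j=\emptyset$, for then $(p_i\cup p_j,F_i\cup F_j)$ is a common extension.

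Write $F_j=\{c(t^l_j,\xi^l_j):l<m\}$ with $\hgt(t^l_j)\ge j$, and let $a^l_j$ be the set of heights of the nodes in $c(t^l_j,\xi^l_j)$. By coherence, $t^l_j\res j$ is a finite modification of $g\res j$. Pressing down on these modifications at limit $j$, we get an uncountable $J\subseteq\omega_1$ and finite modifications $b_0,\dots,b_{m-1}$ of $g$ such that
\[
t^l_j\res j=b_l\res j\qquad(j\in J,\ l<m).
\]
Each $b_l$ is a cofinal branch of $S$, hence generic, and $V[b_l]=V[g]$. Let $X_l$ and $x^l_\alpha$ be the interpretations of $\dot X$ and $\dot x_\alpha$ by $b_l$. Each $X_l$ is tame in $V[g]$, and therefore so is their topological sum. Put
\[
A^l_i=\{\alpha:b_l\res\alpha\in q_i\},\qquad Q_i=\{x^l_\alpha:l<m,\ \alpha\in A^l_i\}\subseteq\bigoplus_{l<m}X_l.
\]
For fixed $l$ the sets $A^l_i$ are disjoint, so each compact set meets $Q_i$ for only countably many $i$. Let $\langle i_k:k<\omega\rangle$ be given by Lemma \ref{seq}. For each $l$, the sequence $\langle A^l_{i_k}:k<\omega\rangle$ belongs to $V$, and so some node of $b_l$ forces:
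\begin{itemize}
\item[$(\dagger_l)$] each compact subset of $\dot X$ meets $\{\dot x_\alpha:\alpha\in A^l_{i_k}\}$ for only finitely many $k$.
\end{itemize}

Choose $j\in J$ above all the $i_k$ and above the heights of all nodes in $\bigcup_k q_{i_k}$, and so large that $b_l\res j$ forces $(\dagger_l)$ for each $l<m$. Then $t^l_j$ forces $(\dagger_l)$. It also forces that $\{\dot x_\alpha:\alpha\in a^l_j\}$ lies in a compact set. Hence $a^l_j\cap A^l_{i_k}=\emptyset$ for all but finitely many $k$. Fix one $k$ for which this holds for every $l<m$.

A node in $q_{i_k}\cap\bigcup F_j$ would be $t^l_j\res\alpha$ for some $l$ and some $\alpha\in a^l_j$ with $\alpha<j$. It would then equal $b_l\res\alpha$, putting $\alpha$ into $A^l_{i_k}$. So $q_{i_k}\cap\bigcup F_j=\emptyset$, as required.
\end{proof}

\section{Reflection in the Souslin extension}

The last ingredient is the usual collapsing argument. We pass it through $S$ in the same way as Axiom R is passed through $S$ in \cite{LT2,DT1}.

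\begin{proof}[Proof of Theorem \ref{refl}]
We may take $X$ to be an ordinal, so that $[X]^{\le\omega}$ is the same in $V$ and in the extension. Let $s$ force that $\dot{\mc T}$ and $\dot F$ are as in the statement. In $V$, let $F'(a)$ be the union of the countably many values which extensions of $s$ force on $\dot F(a)$. Let $\mc T'$ be the set of $a$ which some extension of $s$ forces into $\dot{\mc T}$. Clubs of $V$ remain clubs in the extension, so $\mc T'$ is stationary.

Consider the poset of continuous increasing sequences $\langle a_\alpha:\alpha\le\gamma\rangle$ in $[X]^{\le\omega}$, where $\gamma<\omega_1$ and $F'(a_\alpha)\subseteq a_{\alpha+1}$ for $\alpha<\gamma$, ordered by end-extension. It is countably closed, so it is proper, keeps $S$ Souslin and keeps $\mc T'$ stationary. Its generic sequence has length $\omega_1$ and union $X$, so $\{\alpha:a_\alpha\in\mc T'\}$ is forced to be stationary. By PFA$^+(S)$, there is in $V$ a sequence $\langle a_\alpha:\alpha<\omega_1\rangle$ whose initial segments of successor length are conditions, and for which $E=\{\alpha:a_\alpha\in\mc T'\}$ is stationary.

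If $s$ forced $\{\alpha:a_\alpha\in\dot{\mc T}\}$ to be non-stationary, it would force this set to miss a club $C\in V$. Any $\alpha\in C\cap E$ refutes that. So some extension of $s$ forces that the sequence is as required, and we are done by density.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Locally compact Dowker spaces}

A Dowker space is a normal space which is not countably paracompact. Section 6 of \cite{T2} collects eight non-existence results for such spaces under the heading ``Main Theorem''. We derive them here. The last three follow from what we have proved. The first five involve spaces not known in advance to be tame, and for these we still quote two consequences of PFA$(S)[S]$:

\begin{description}
\item[$\Sigma$] \cite{FTT}: the conclusion of Theorem \ref{sigma} holds for every locally compact $X$ of Lindel\"of number $\le\aleph_1$ which includes no perfect pre-image of $\omega_1$.
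\item[ENT] (from PID by \cite{EN}; see \cite{T3}): a locally compact space of countable extent whose separable closed subspaces are Lindel\"of is the union of countably many $\omega$-bounded, hence countably compact, subspaces.
\end{description}

\begin{thm}
PFA$(S)[S]$ implies that a locally compact normal space $X$ is countably paracompact if it satisfies one of:
\begin{itemize}
\item[a)] $X$ has Lindel\"of number $\le\aleph_1$ and includes no perfect pre-image of $\omega_1$;
\item[b)] $X$ is hereditarily normal and ccc;
\item[c)] $X$ is hereditarily normal, includes no perfect pre-image of $\omega_1$, and is connected or locally connected;
\item[d)] $X$ is hereditarily normal and has countable extent.
\end{itemize}
PFA$^+(S)[S]$ implies the same if $X$ satisfies one of:
\begin{itemize}
\item[e)] $X$ is hereditarily normal and includes no perfect pre-image of $\omega_1$;\footnote{Clause 3(a) of the arXiv version of \cite{T2} omits the negation; the proof given there shows that it is intended.}
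\item[f)] $X$ satisfies ii) of Theorem \ref{main};
\item[g)] $X$ is countably tight and its subspaces of size $\aleph_1$ are metalindel\"of;
\item[h)] $X$ is a countably tight $D$-space.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{cwh}, separable closed subspaces of $X$ have countable extent. We also use a simple observation. In a non-Lindel\"of locally compact space, any Lindel\"of subspace can be covered by the first term of a strictly increasing $\omega_1$-sequence of open $\sigma$-compact sets $W_\alpha$. Their union $W$ is not Lindel\"of and has Lindel\"of number $\aleph_1$.

a) A non-Lindel\"of closed subspace of $X$ includes a set of size $\aleph_1$ meeting each compact set countably. By $\Sigma$ it has uncountable extent, so it is not separable. Thus $X$ is tame, and is paracompact by Corollary \ref{small}.

b) Each discrete subspace is closed in an open subspace, so is countable by Theorem \ref{cwh}. Hence $X$ includes no perfect pre-image of $\omega_1$. If $X$ were not Lindel\"of, $W$ would be ccc, and paracompact by the proof of a), hence Lindel\"of. So $X$ is Lindel\"of.

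c) and e). Closures of Lindel\"of subspaces are Lindel\"of. Otherwise, forming $W$ inside such a closure, we would get a non-Lindel\"of space which is paracompact by the proof of a) and has a dense Lindel\"of subspace, which is impossible. Now Theorem \ref{main} gives e). For c), each point lies in the union of an $\omega_1$-sequence of open $\sigma$-compact sets, each including the closures of its predecessors. This union is clopen by countable tightness. So the components of $X$, which are clopen, have Lindel\"of number $\le\aleph_1$, and a) applies to them.

d) By the proof of b), separable closed subspaces are Lindel\"of. In a normal space, closures of countably compact sets are countably compact. So by ENT, $X$ is the union of countably many closed countably compact sets. It is therefore countably metacompact and, being normal, countably paracompact.

f) is immediate from Theorem \ref{main}, and we reduce g) and h) to it.

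g) If a separable closed subspace is not Lindel\"of, form $W$ inside it. A countable dense subset of $W$, together with a point from each $W_{\alpha+1}\setminus W_\alpha$, is separable and not Lindel\"of, hence not metalindel\"of. If $\pi$ is a perfect map from a subspace of $X$ onto $\omega_1$, choose $y_\alpha\in\pi^{-1}(\alpha)$ with $y_\alpha\in\ov{\{y_\beta:\beta<\alpha\}}$ at limits. By pressing down, $\{y_\alpha:\alpha<\omega_1\}$ has no point-countable cover by countable relatively open sets, so it is not metalindel\"of.

h) Closed subspaces of $D$-spaces are $D$-spaces, and $D$-spaces of countable extent are Lindel\"of. So separable closed subspaces of $X$ are Lindel\"of. A perfect pre-image of $\omega_1$ in $X$ would be closed and countably compact, hence Lindel\"of, which is absurd.
\end{proof}

\begin{rem}
Theorem \ref{cwh} restores the assertion of \cite{T1} that PFA$(S)[S]$ alone implies $\aleph_1$-CWH. The closest earlier results we know are in \cite{DT1}. There $\aleph_1$-CWH is obtained after forcing with a Souslin tree over a model of saturation, the strong Chang conjecture and $2^{\aleph_1}=\aleph_2$. Without those hypotheses, it is shown there that in a Souslin extension, locally compact normal spaces with a dense Lindel\"of subspace have countable extent. Theorem \ref{sigma} is a special case of $\Sigma$; what is new is its derivation from $\MA(S)$ by a ccc poset.
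\end{rem}

\end{document}
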